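\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fT}{\mathfrak{T}}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}

\title[Realization of manifolds as leaves]{Realization of manifolds as leaves using nested partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of \'Alvarez L\'opez and Barral Lij\'o that every (repetitive) connected Riemannian manifold of bounded geometry occurs as a leaf of a (minimal) Riemannian matchbox manifold without holonomy. The manifold is mapped to a countable product of Euclidean spaces by sums of bump functions, and the closure of the image is shown to have explicit foliated charts.
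\end{abstract}

\maketitle

\section{Introduction}\label{s: intro}

The problem of deciding whether a given manifold is a leaf of a foliation of a compact manifold goes back to Sondow \cite{Sondow} and Sullivan \cite{Sullivan}. In codimension one, the answer is positive for open surfaces, by Cantwell and Conlon \cite{CantwellConlon}, and it can be negative in higher dimensions, by Ghys \cite{Ghys} and Inaba \emph{et al.}\ \cite{INTT}. The problem also has a metric version, since a compact ambient space gives each leaf a metric of bounded geometry, unique up to quasi-isometry. Obstructions to realizing a quasi-isometry type were found by Phillips and Sullivan \cite{PhillipsSullivan} and by Attie and Hurder \cite{AttieHurder}, among others.

If compact foliated spaces are allowed, then bounded geometry is the only obstruction. This was shown by \'Alvarez L\'opez and Barral Lij\'o \cite{AB-bounded}, who later obtained the following sharper result.

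\begin{thm}[{\'Alvarez L\'opez and Barral Lij\'o \cite[Theorem~1.1]{AB}}]\label{t: main}
Let $M$ be a connected Riemannian manifold of bounded geometry. Then some Riemannian matchbox manifold without holonomy has a leaf isometric to $M$. If $M$ is repetitive, then this matchbox manifold can be chosen to be minimal.
\end{thm}

The purpose of this paper is to give a simpler proof of Theorem~\ref{t: main}. The proof in \cite{AB} has three main ingredients. The first is the space of pointed Riemannian manifolds equipped with smooth functions, whose topology, compact subsets and foliated structure are studied in \cite{ABC,AB-bounded,AB}. The second is the existence of limit aperiodic colorings of graphs by finitely many colors, proved in the separate paper \cite{AB-colorings} and applied to a suitably perturbed Delone set. These two produce a compact foliated space without holonomy. The third is a coding of its holonomy pseudogroup, in the manner of Anderson \cite{Anderson}, which makes the transversals totally disconnected.

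None of these ingredients is used here. Besides textbook results, we only quote the uniform bounds on a metric of bounded geometry in normal coordinates.

Our proof has two steps. In Theorem~\ref{t: dense leaf}, we realize $M$ as a dense leaf. We take any maximal separated subset $X\subset M$, and a sequence of finer and finer finite partitions of $X$. Each class $A$ of each partition defines a function $f_A$ on $M$, which records the normal coordinates around the points of $A$. The matchbox manifold $\fM$ is the closure of the image of $M$ under all of these functions, and its transversal is the inverse limit of the partitions. The partitions are subject to two conditions, which are met by an immediate induction. Their classes become more and more separated, which makes the holonomy trivial. Moreover the metric and the previously defined functions look almost the same around all points of one class, which provides the foliated charts. In Theorem~\ref{t: minimal}, we use the Arzel\`a--Ascoli theorem to show that, if $M$ is repetitive, then every minimal set of $\fM$ has a leaf isometric to $M$.

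Several ideas are borrowed. Sums of bump functions in normal coordinates over separated sets appear in \cite[Proposition~7.1]{AB-bounded} and \cite[Section~3]{AB}, and the latter also obtains minimality by passing to a minimal set. The use of one finite coloring for each scale is the idea of Elek's proper Cantor colorings \cite[Lemma~2.1]{Elek}. Colorings play the same role in proofs of the theorem of Ellis \cite{Ellis} and Veech \cite{Veech} on free actions on compact spaces, and of its extension by Matte Bon and Tsankov \cite{MatteBonTsankov}. Our charts are a metrizable analogue of the local product structure of the uniform compactification of a locally compact group, as in Pym \cite{Pym}. What is added here is that a single sequence of partitions yields the foliated structure, the totally disconnected transversal and the trivial holonomy at once.

\section{Preliminaries}\label{s: prelim}

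\subsection{Metric spaces}

The open and closed balls of a metric space are denoted by $B(x,r)$ and $D(x,r)$, and we write $B_r$ for the open ball of center $0$ and radius $r$ in $\R^n$. A subset is \emph{$K$-separated} if its distinct points are at distance $\ge K$. It is \emph{relatively dense} if, for some $r$, the balls of radius $r$ centered at its points cover the space. For a maximal $1$-separated subset, this holds with $r=1$. A map $\psi$ is \emph{$\lambda$-bi-Lipschitz} if $\lambda^{-1}d(a,b)\le d(\psi(a),\psi(b))\le\lambda\,d(a,b)$ for all $a$ and $b$.

\subsection{Riemannian manifolds}\label{ss: Riem}

For a smooth map from an open subset of $\R^n$ to a Euclidean space, let $\|\cdot\|_m$ be the supremum of the norms of its partial derivatives of orders $0,\dots,m$. A family of such maps is \emph{$C^\infty$-bounded} if every $\|\cdot\|_m$ is bounded on it.

Let $(M,g)$ be a connected Riemannian $n$-manifold of \emph{bounded geometry}: its injectivity radius is positive, and its curvature tensor and each of its covariant derivatives are bounded. In particular, $M$ is complete. For every $x\in M$, identify $T_xM$ with $\R^n$ by an orthonormal frame, and let $\kappa_x=\exp_x$. We regard $g_x:=\kappa_x^*g$ as a matrix-valued function.

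\begin{prop}[{Eichhorn \cite{Eichhorn}; see \cite[Theorem~2.5]{Schick}}]\label{p: normal}
There is some $r_0>0$, smaller than the injectivity radius, such that the matrices $g_x$ and $g_x^{-1}$ {\rm(}$x\in M${\rm)} form a $C^\infty$-bounded family on $B_{r_0}$.
\end{prop}

Theorem~\ref{t: main} is not affected by multiplying $g$ by a constant. So we assume from now on that $r_0=3$, and we restrict every $\kappa_x$ to a diffeomorphism $B_3\to B(x,3)$. The following consequences are well known.

\begin{cor}\label{c: bounded geometry}
\begin{enumerate}[{\rm(i)}]
\item\label{i: changes} The maps $\kappa_y^{-1}\kappa_x$ {\rm(}$x,y\in M${\rm)} form a $C^\infty$-bounded family.
\item\label{i: coloring} For every $K>0$, any $1$-separated set $X\subset M$ has a finite partition into $K$-separated sets.
\end{enumerate}
\end{cor}

\begin{proof}
The map $u=\kappa_y^{-1}\kappa_x$ satisfies $u^*g_y=g_x$, which bounds its first derivatives. The higher derivatives are bounded by induction, differentiating the identity
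\[
\partial_i\partial_ju^k=\sum_l\Gamma_{ij}^l\,\partial_lu^k-\sum_{a,b}(\widetilde\Gamma_{ab}^k\circ u)\,\partial_iu^a\,\partial_ju^b\;,
\]
where $\Gamma$ and $\widetilde\Gamma$ are the Christoffel symbols of $g_x$ and $g_y$. This gives~\ref{i: changes}.

The volumes of the balls of radius $1/2$ have a positive lower bound by Proposition~\ref{p: normal}, and the volumes of the balls of radius $K+1$ have an upper bound by Bishop's inequality. So there is an integer $N$ with $|X\cap B(x,K)|\le N$ for all $x\in X$. Enumerate $X$, and give each point $x$ in turn a color in $\{1,\dots,N\}$ not yet used in $B(x,K)$. The color classes are $K$-separated, which gives~\ref{i: coloring}.
\end{proof}

Fix $p\in M$. For $R>0$ and $\lambda>1$, consider the $C^1$ diffeomorphisms $\psi$, from an open neighborhood of $D(p,R)$ to an open subset of $M$, such that $\lambda^{-1}|\xi|\le|\psi_*\xi|\le\lambda|\xi|$ for all tangent vectors $\xi$. For $M$ to be \emph{repetitive}, it is required that the points $\psi(p)$ form a relatively dense set, for all $R$ and $\lambda$. The definition in \cite[Section~2]{AB} also imposes analogous conditions of every higher order, which we will not need.

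\begin{lem}\label{l: repetitive}
If $M$ is repetitive, then, for all $R>0$ and $\lambda>1$, the following set is relatively dense in $M$:
\[
Y(R,\lambda)=\{\,\psi(p)\mid\psi:D(p,R)\to M\ \text{is $\lambda$-bi-Lipschitz}\,\}\;.
\]
\end{lem}

\begin{proof}
It is enough to check that any $\psi$ as above, for the constants $3R$ and $\lambda$, is $\lambda$-bi-Lipschitz on $D(p,R)$. Let $a,b\in D(p,R)$ with $r=d(a,b)>0$. Then $D(a,r)\subset D(p,3R)$. Applying $\psi$ to a minimizing geodesic from $a$ to $b$, we get $d(\psi(a),\psi(b))\le\lambda r$. On the other hand, any path from $\psi(a)$ to $\psi(b)$ leaves the open set $\psi(B(a,r))$. Up to its first exit, it is the image of a path in the compact set $D(a,r)$ that joins $a$ to a point at distance $r$ from $a$. So its length is at least $r/\lambda$.
\end{proof}

We will also use the following classical facts about connected Riemannian $n$-manifolds $N$ and $N'$.

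\begin{prop}[{See \cite[Chapter~IV, Theorems~3.10 and~4.6]{KobayashiNomizu}}]\label{p: isometries}
\leavevmode
\begin{enumerate}[{\rm(i)}]
\item\label{i: MS} A continuous injection $N\to N'$ that preserves the lengths of paths is a $C^\infty$ Riemannian isometry onto an open subset of $N'$.
\item\label{i: covering} If $N$ is complete, then any local isometry $N\to N'$ is surjective.
\end{enumerate}
\end{prop}

Here,~\ref{i: MS} is the theorem of Myers and Steenrod, which says that distance-preserving bijections are $C^\infty$ Riemannian isometries. It applies because, by invariance of domain, the map is a homeomorphism onto an open subset, and therefore it preserves the intrinsic distances.

\subsection{Foliated spaces}\label{ss: fol sps}

We follow \cite[Chapter~11]{CandelConlon}. A \emph{$C^\infty$ foliated space} is a Polish space covered by open sets $U_i$ with homeomorphisms $U_i\equiv B\times\fT_i$ (\emph{foliated charts}), where $B$ is an open ball of $\R^n$, such that the changes of coordinates are locally of the form
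\begin{equation}\label{change}
(v,t)\mapsto(w(v,t),h(t))\;,
\end{equation}
and all partial derivatives of $w$ with respect to $v$ exist and are continuous in $(v,t)$. The sets $B\times\{t\}$ are the \emph{plaques}, and the chains of intersecting plaques make up the \emph{leaves}. A \emph{Riemannian metric} is given by metrics on the plaques that agree on the overlaps, and whose coefficients have the same regularity as $w$.

Consider the composites of the local homeomorphisms $h$ in~\eqref{change} that fix a point $t\in\fT_i$. Their germs at $t$ form the \emph{holonomy group} of the corresponding leaf. The space is \emph{without holonomy} if all of these groups are trivial.

A union of leaves is called \emph{saturated}. The saturated sets are those of the form $B\times S_i$ in every chart, and so their closures are also saturated. A \emph{minimal set} is a minimal nonempty closed saturated set; thus each of its leaves is dense in it. Any nonempty compact foliated space contains a minimal set by Zorn's lemma, and it is called \emph{minimal} if it is itself a minimal set.

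A \emph{matchbox manifold} is a compact connected foliated space whose local transversals $\fT_i$ are totally disconnected. In this case, any connected subset of $U_i$ lies in one plaque, and so the leaves are the path components.

\section{Realization of manifolds as dense leaves in matchbox manifolds}\label{s: dense leaf}

\begin{thm}\label{t: dense leaf}
Every connected Riemannian manifold $M$ of bounded geometry is isometric to a dense leaf of a Riemannian matchbox manifold $\fM$ without holonomy.
\end{thm}

Keep the notation of Section~\ref{ss: Riem}. Fix a maximal $1$-separated set $X\subset M$, and let $B=B_2$. Take a $C^\infty$ function $\rho$ on $\R^n$ that is positive on $B$ and zero elsewhere, and let
\[
\tau(v)=(\rho(v),\rho(v)v)\in\R\times\R^n\;.
\]
Then $\tau(v)\ne0$ just when $v\in B$, and in this case $v=q(\tau(v))$, where $q(a,\xi)=\xi/a$.

If $A\subset X$ is $4$-separated, then the balls $B(x,2)$ ($x\in A$) are disjoint and form a locally finite family. So a $C^\infty$ function $f_A:M\to\R^{n+1}$ is defined by
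\[
f_A=
\begin{cases}
\tau\kappa_x^{-1}&\text{on $B(x,2)$, for $x\in A$}\\
0&\text{elsewhere}\;.
\end{cases}
\]
In what follows, $g_x$ and $f_A\kappa_x$ are considered as functions on $B$. By Corollary~\ref{c: bounded geometry}~\ref{i: changes}, the functions $f_A\kappa_x$ ($x\in X$) form a $C^\infty$-bounded family. In particular, $f_A$ is bounded and Lipschitz.

\begin{prop}\label{p: partitions}
There are finite partitions $\PP_1,\PP_2,\dots$ of $X$ into nonempty sets, each one refining the preceding one, such that:
\begin{enumerate}[{\rm(a)}]
\item\label{i: separated} every class of $\PP_k$ is $4k$-separated; and,
\item\label{i: close} if $x$ and $y$ are in the same class of $\PP_k$, then $\|g_x-g_y\|_k\le1/k$, and $\|f_A\kappa_x-f_A\kappa_y\|_k\le1/k$ for all $A\in\PP_1\cup\dots\cup\PP_{k-1}$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $\PP_j$ is defined for $1\le j<k$. Then~\ref{i: close} involves finitely many $C^\infty$-bounded families of functions on $B$, indexed by $x\in X$. Each of them is totally bounded for $\|\cdot\|_k$ by the Arzel\`a--Ascoli theorem. So some finite partition of $X$ satisfies~\ref{i: close}. Another one satisfies~\ref{i: separated} by Corollary~\ref{c: bounded geometry}~\ref{i: coloring}. Let $\PP_k$ be the common refinement of these two partitions and, if $k>1$, of $\PP_{k-1}$.
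\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: dense leaf}]
Let $\PP=\bigcup_k\PP_k$, and define
\[
F=(f_A)_{A\in\PP}:M\to(\R^{n+1})^{\PP}\;,\qquad\fM=\overline{F(M)}\;,
\]
using the product topology. The space $\fM$ is metrizable, compact and connected because $\PP$ is countable, every $f_A$ is bounded and $M$ is connected. The components of a point $z\in\fM$ are denoted by $z_A$.

The transversal will be
\[
\fT=\Big\{\,t=(t_1,t_2,\dots)\in\prod_k\PP_k\ \Big|\ t_1\supset t_2\supset\cdots\,\Big\}\;.
\]
It is closed in a countable product of finite discrete spaces, and so it is compact, metrizable and totally disconnected. We identify every $x\in X$ with the sequence of the classes that contain it, which determines $x$ by~\ref{i: separated}. Then $X$ is dense in $\fT$, because any $x\in t_k$ has the same first $k$ terms as $t$.

Condition~\ref{i: close} says that the maps $x\mapsto g_x$ and $x\mapsto f_A\kappa_x$ ($A\in\PP$) are uniformly continuous on $X\subset\fT$ for every norm $\|\cdot\|_m$. So they extend to maps $t\mapsto g_t$ and $t\mapsto f_{A,t}$ on $\fT$, whose values are $C^\infty$ functions on $B$, and which are continuous for every $\|\cdot\|_m$. Each $g_t$ is a Riemannian metric on $B$, since the matrices $g_x$ are uniformly positive definite. Consider the continuous map
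\[
\Phi:B\times\fT\to(\R^{n+1})^{\PP}\;,\qquad\Phi(v,t)=(f_{A,t}(v))_{A\in\PP}\;.
\]
We have $\Phi(v,x)=F\kappa_x(v)$ for $x\in X$, and therefore $\Phi$ takes values in $\fM$. The balls $B(x,1)$ ($x\in X$) cover $M$, so the compact set $\Phi(\overline{B_1}\times\fT)$ contains $F(M)$. Hence
\begin{equation}\label{cover}
\fM=\Phi(\overline{B_1}\times\fT)\;.
\end{equation}
For $A\in\PP_1$, let
\[
\fT_A=\{\,t\in\fT\mid t_1=A\,\}\;,\qquad U_A=\{\,z\in\fM\mid z_A\ne0\,\}\;.
\]
The sets $\fT_A$ form a partition of $\fT$ into clopen sets, with $\fT_A\cap X=A$. The sets $U_A$ are open in $\fM$, and
\begin{equation}\label{preimage}
F^{-1}(U_A)=\bigsqcup_{x\in A}B(x,2)\;.
\end{equation}

\begin{claim}\label{cl: charts}
For every $A\in\PP_1$, the map $\Phi$ restricts to a homeomorphism $B\times\fT_A\to U_A$.
\end{claim}

Let $(v,t)\in B\times\fT_A$ and $z=\Phi(v,t)$. For every $k$ and every $E\in\PP_k$ with $E\subset A$, we have
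\[
z_E=
\begin{cases}
\tau(v)&\text{if $E=t_k$}\\
0&\text{if $E\ne t_k$}\;.
\end{cases}
\]
Indeed, this holds for $t\in A$ because the balls $B(x,2)$ ($x\in A$) are disjoint, and then for all $t\in\fT_A$ by continuity. Thus $z\in U_A$, $v=q(z_A)$, and $t_k$ is the only class $E\in\PP_k$ with $E\subset A$ and $z_E\ne0$. Since $z_E\ne0$ is an open condition, it follows that $(v,t)$ is a continuous function of $z$.

To prove surjectivity, let $z\in U_A$. By~\eqref{preimage}, $z=\lim_j\Phi(v_j,x_j)$ for some $v_j\in B$ and $x_j\in A$. We can assume that $(v_j,x_j)$ converges to some $(v,t)\in\overline B\times\fT_A$. Then $\tau(v)=\lim_j\tau(v_j)=z_A\ne0$. So $v\in B$ and $z=\Phi(v,t)$, which proves Claim~\ref{cl: charts}.

\begin{claim}\label{cl: atlas}
These homeomorphisms form a $C^\infty$ foliated atlas of $\fM$, and the metrics $g_t$ define a Riemannian metric on $\fM$.
\end{claim}

The sets $U_A$ cover $\fM$ by~\eqref{cover}. For $A,A'\in\PP_1$, the domain of the change of coordinates from $U_A$ to $U_{A'}$ is a union of open sets $V\times S\subset B\times\fT_A$ with $V$ connected. On $V\times S$, the second component of this change is independent of $v$, because $\fT_{A'}$ is totally disconnected. So the change has the form~\eqref{change}. Its first component is $w(v,t)=q(f_{A',t}(v))$, which has the required regularity.

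Now let $x\in S\cap X$. By~\eqref{preimage}, $\kappa_x(V)\subset B(y,2)$ for some $y\in A'$. Therefore $h(x)=y$ and $w(\cdot,x)=\kappa_y^{-1}\kappa_x$ on $V$. Thus the equality $w(\cdot,t)^*g_{h(t)}=g_t$ holds on $V$ for $t\in S\cap X$. By continuity, it holds for all $t\in S$, which proves Claim~\ref{cl: atlas}. Since $B(x,2)$ meets $B(y,2)$, we have also shown that
\begin{equation}\label{displacement}
h(x)\in X\quad\text{and}\quad d(x,h(x))<4\quad\text{for all $x\in S\cap X$}\;.
\end{equation}

So $\fM$ is a Riemannian matchbox manifold. The map $F$ sends the balls in~\eqref{preimage} isometrically onto the distinct plaques $\Phi(B\times\{x\})$ ($x\in A$). Hence $F$ is injective and $F(M)$ is saturated. Being path connected, $F(M)$ is a single leaf. This leaf is isometric to $M$, and it is dense by the definition of $\fM$.

\begin{claim}\label{cl: holonomy}
$\fM$ is without holonomy.
\end{claim}

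Let $h$ be a composite of $k\ge1$ transverse components of changes of coordinates, and suppose that $h(t)=t$. The points $s$ in the domain of $h$ with $s_k=h(s)_k=t_k$ form an open neighborhood $W$ of $t$ in $\fT$. Let $x\in W\cap X$. By~\eqref{displacement}, $h(x)\in X$ and $d(x,h(x))<4k$. But $x$ and $h(x)$ belong to the $4k$-separated set $t_k$, and so $h(x)=x$. Since $W\cap X$ is dense in $W$, the map $h$ is the identity on $W$. This proves Claim~\ref{cl: holonomy} and the theorem.
\end{proof}

\begin{rem}
For $M=\R$, one can take $X=\Z$ and $\kappa_x(v)=x+v$, and let $\PP_k$ consist of the residue classes modulo $4^k$. Then $\fT$ is the space of $2$-adic integers, and $\fM$ is the dyadic solenoid.
\end{rem}

\section{Passing to minimal sets}\label{s: minimal}

We continue with the notation of Section~\ref{s: dense leaf}.

\begin{thm}\label{t: minimal}
If $M$ is repetitive, then every nonempty closed saturated set $\fN\subset\fM$ contains a leaf isometric to $M$.
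\end{thm}

\begin{proof}
Fix a distance function that induces the topology of the compact space $\fM$. The map $F:M\to\fM$ is uniformly continuous because its components are Lipschitz. So the composites of $F$ with uniformly Lipschitz maps form an equicontinuous family, to which the Arzel\`a--Ascoli theorem applies.

\begin{claim}\label{cl: meets}
If $Y\subset M$ is relatively dense, then $\overline{F(Y)}$ meets $\fN$.
\end{claim}

Take $z\in\fN$ and points $p_j\in M$ with $F(p_j)\to z$. Join every $p_j$ to $Y$ by a geodesic $\gamma_j:[0,1]\to M$, with lengths bounded independently of $j$. A subsequence of $F\gamma_j$ converges to a path from $z$ to a point of $\overline{F(Y)}$. This path stays in the leaf of $z$, and hence in $\fN$, which proves Claim~\ref{cl: meets}.

Let $\lambda_j=1+1/j$ for $j\ge1$. By Lemma~\ref{l: repetitive}, Claim~\ref{cl: meets} applies to $Y(j,\lambda_j)$. So there is a $\lambda_j$-bi-Lipschitz map $\psi_j:D(p,j)\to M$ such that $F\psi_j(p)$ is at distance less than $1/j$ from $\fN$. Along a subsequence, to which all limits below refer, the maps $F\psi_j$ converge uniformly on compact sets to a continuous map $\Psi:M\to\fM$. We have $\Psi(p)\in\fN$, and $M$ is path connected. So $\Psi(M)$ lies in a leaf $L\subset\fN$.

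\begin{claim}\label{cl: local isometry}
$\Psi:M\to L$ is a local isometry.
\end{claim}

Let $a\in M$. By~\eqref{cover}, $\Psi(a)=\Phi(v,t)$ with $|v|\le1$. Let $A=t_1$, and take $D=D(a,\epsilon)$, with $0<\epsilon\le1/4$, such that $\Psi(D)\subset U_A$. Then $F\psi_j(D)\subset U_A$ for large $j$. Since $D$ is connected, there are points $x_j\in A$ and continuous maps $u,u_j:D\to B$ such that
\[
\Psi=\Phi(u(\cdot),t)\quad\text{and}\quad\psi_j=\kappa_{x_j}u_j\quad\text{on $D$}\;.
\]
By Claim~\ref{cl: charts}, $x_j\to t$ in $\fT$ and $u_j\to u$ pointwise.

For $s\in\fT$, let $d_s$ be the distance function of $(B,g_s)$. Given $b,c\in D$, a minimizing geodesic from $\psi_j(b)$ to $\psi_j(c)$ lies in $D(\psi_j(a),2\lambda_j\epsilon)$. This ball is contained in $B(x_j,2)$ for large $j$, because $d(x_j,\psi_j(a))=|u_j(a)|\to|v|\le1$. Hence, for large $j$,
\[
d_{x_j}(u_j(b),u_j(c))=d(\psi_j(b),\psi_j(c))\;.
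\]
The metrics $g_{x_j}$ are uniformly positive definite and converge uniformly to $g_t$. So $\mu_j^{-1}d_t\le d_{x_j}\le\mu_jd_t$ for some $\mu_j\to1$, and we get $d_t(u(b),u(c))=d(b,c)$ in the limit. Thus $u$ is injective and preserves the lengths of paths. By Proposition~\ref{p: isometries}~\ref{i: MS}, $u$ restricts to a Riemannian isometry of $B(a,\epsilon)$ onto an open subset of $(B,g_t)$, which is a plaque of $L$. This proves Claim~\ref{cl: local isometry}.

\begin{claim}\label{cl: injective}
$\Psi$ is injective.
\end{claim}

Suppose that $\Psi(a)=\Psi(b)=\Phi(v,t)$. By~\eqref{preimage} and Claim~\ref{cl: charts}, for large $j$ we can write
\[
\psi_j(a)=\kappa_{x_j}(v_j)\;,\qquad\psi_j(b)=\kappa_{y_j}(w_j)\;,
\]
where $x_j,y_j\in X$ converge to $t$ in $\fT$, and $v_j,w_j\in B$ converge to $v$. Fix $k$ with $4k>4+2d(a,b)$, so that $d(x_j,y_j)<4k$. For large $j$, both $x_j$ and $y_j$ belong to the $4k$-separated set $t_k$, and therefore $x_j=y_j$. Since the maps $\kappa_x$ are uniformly Lipschitz on $B$ and $|v_j-w_j|\to0$, it follows that
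\[
d(a,b)=\lim_jd(\psi_j(a),\psi_j(b))=0\;.
\]
This proves Claim~\ref{cl: injective}.

Finally, $\Psi:M\to L$ is surjective by Proposition~\ref{p: isometries}~\ref{i: covering}, and so it is an isometry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: main}]
The first assertion is contained in Theorem~\ref{t: dense leaf}. Suppose that $M$ is repetitive, and let $\fN$ be a minimal set of $\fM$. It is compact, and it is connected because its leaves are dense in it. The charts and the metric of $\fM$ restrict to $\fN$. The resulting local transversals are closed subsets of $\fT$, and the holonomy germs of $\fN$ are restrictions of those of $\fM$. So $\fN$ is a minimal Riemannian matchbox manifold without holonomy. It has a leaf isometric to $M$ by Theorem~\ref{t: minimal}.
\end{proof}

\end{document}
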